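\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{constr}[lem]{Construction}
\newtheorem{rem}[lem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\hW}{\widehat{\mathcal{W}}}

\begin{document}

\title{The Presentation by Conjugation of Extended Affine Weyl Groups:
A Short Uniform Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hofmann, the Weyl group of an extended affine root system
(EARS) has the presentation by conjugation exactly when the EARS is minimal.
We give a short proof that treats all types at once, including the
non-reduced ones. It rests on a basis of unit roots of least volume and needs
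neither semilattices nor earlier presentation theorems in nullity greater
than one. We also recover Hofmann's results on minimal subsystems and on
Coxeter presentations.
\end{abstract}

\section{Introduction}

The reflections in a Weyl group $\calW$ satisfy $r_\alpha^2=1$ and
$r_\alpha r_\beta r_\alpha^{-1}=r_{r_\alpha(\beta)}$. Let $\hW$ be the group
with one generator for each root reflection and with these relations only.
One says that $\calW$ has the \emph{presentation by conjugation} if the
natural map $\phi:\hW\to\calW$ is an isomorphism. The root system is
\emph{minimal} if each conjugacy class of root reflections is needed to
generate $\calW$. {\sc Hofmann} \cite{Ho1} proved that the two properties are
equivalent for every extended affine root system (EARS). Our purpose is to
give a simpler proof of this theorem (Theorem~\ref{thm:main}).

For finite and affine Weyl groups the presentation is classical (see
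\cite[Proposition~5.3.3]{MP}). It was obtained by {\sc Krylyuk} \cite{Kr} for
simply laced EARSs of rank greater than one, and by {\sc Azam}
\cite[Theorem~5.15]{Az1} for EARSs of index zero. The proof in \cite{Ho1} is
a reduction to Azam's theorem. It uses the classification of EARSs by
semilattices, a separate treatment of type $BC$ and a computation of orbits.
{\sc Azam} and {\sc Shahsanaei} give other proofs for type $A_1$ \cite{AS1}
and for the reduced non-simply laced types \cite{AS2}, by calculating with
explicit generators of the centre of $\hW$. In \cite{Ho2} the kernel of
$\phi$ is described through abelianizations, for a wider class of root
systems.

We proceed as follows. We scale all roots to length one and complete a simple
system of the finite root system to a basis of roots of least volume. The
corresponding generators span a subgroup $G$ of $\hW$. A descent argument
shows that $G$ and the centre generate $\hW$. The group $G$ is generated by
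affine Weyl groups, and the commutators between any two of their translation
groups form a cyclic group. This makes $\phi$ injective on $G$, and the
theorem follows formally. We quote only textbook facts on finite and affine
reflection groups, and two basic properties of an EARS: it lies in a lattice,
and it is a finite root system modulo the radical.

The plan of treating a subgroup first and then invoking minimality is taken
from \cite{Ho1}, where Azam's subsystem of index zero plays the part of $G$.
Translations with central commutators, and the normal form they provide, are
standard tools (see \cite{MS,Kr,Az1,AS1}). In \cite{AS2} the commutator of two
generating translations is evaluated by the conjugation relations, and
Lemma~\ref{lem:cyclic} applies the same device to a whole translation group.
To our knowledge, the new points are the choice of basis in
Construction~\ref{constr:basis}, the descent in Lemma~\ref{lem:proj}, and the
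use of Lemma~\ref{lem:cyclic} in place of explicit relations in $\hW$.

\section{The Presentation by Conjugation}

This section contains the group theory. We recall that Coxeter groups have
the presentation by conjugation, and we give a condition under which this
presentation is equivalent to minimality.

\begin{defn}[\cite{Ho1}]
A \emph{root set} for a group $\calW$ is a $\calW$-set $\Phi$ together with
involutions $(r_\alpha)_{\alpha\in\Phi}$ that generate $\calW$ and satisfy
$r_\alpha r_\beta r_\alpha^{-1}=r_{r_\alpha(\beta)}$. It is \emph{minimal} if
for each $\gamma\in\Phi$ the $r_\alpha$ not conjugate to $r_\gamma$ generate
a proper subgroup of $\calW$. Put
\[
\hW:=\big\langle(\hat r_\alpha)_{\alpha\in\Phi}\ \big|\
\hat r_\alpha=\hat r_\beta\text{ if }r_\alpha=r_\beta,\quad
\hat r_\alpha^2=1,\quad
\hat r_\alpha\hat r_\beta\hat r_\alpha^{-1}=\hat r_{r_\alpha(\beta)}
\big\rangle .
\]
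The group $\calW$ has the \emph{presentation by conjugation} with respect to
$\Phi$ if the epimorphism $\phi:\hW\to\calW$,
$\hat r_\alpha\mapsto r_\alpha$, is injective.
\end{defn}

We let $\hW$ act through $\phi$ wherever $\calW$ acts. The defining relations
give
\begin{equation}\label{eq:conj}
g\,\hat r_\alpha\,g^{-1}=\hat r_{g\alpha}\qquad(g\in\hW,\ \alpha\in\Phi).
\end{equation}
In particular, an element that fixes $\alpha$ commutes with $\hat r_\alpha$.
Also, if $r_\alpha$ and $r_\beta$ are conjugate, then so are $\hat r_\alpha$
and $\hat r_\beta$. The next lemma is well known (see \cite{MP,Ho1}).

\begin{lem}\label{lem:cox}
If $(\calW,S)$ is a Coxeter system and the $r_\alpha$ are exactly the
conjugates of the elements of $S$, then $\phi$ is injective.
\end{lem}

\begin{proof}
Write $\hat s:=\hat r_\alpha$ for $s=r_\alpha\in S$. A Coxeter relation
$(st)^m=1$ says that $t$ equals the palindrome $sts\cdots s$ with $2m-1$
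letters. This word is a conjugate of its middle letter, so by
(\ref{eq:conj}) the same equation holds for $\hat s$ and $\hat t$. Thus
$s\mapsto\hat s$ defines a homomorphism $\calW\to\hW$ that is a right inverse
of $\phi$. It is surjective by (\ref{eq:conj}).
\end{proof}

Part (i) of the following proposition and its proof are from \cite{Ho1}.
Part (ii) replaces the rewriting of relations carried out there.

\begin{prop}\label{prop:criterion}
Let $\Phi$ be a root set for $\calW$.
\begin{enumerate}
\item[\rm(i)] If $\phi$ is injective, then $\Phi$ is minimal.
\item[\rm(ii)] Let $G=\langle\hat r_\beta:\beta\in B\rangle$ with
$B\subseteq\Phi$. Suppose that $\hW=GZ$ for a central subgroup $Z$ and that
$\phi$ is injective on $G$. If $\Phi$ is minimal, then $\phi$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\gamma\in\Phi$. Send $\hat r_\alpha$ to $-1$ if $r_\alpha$ is
conjugate to $r_\gamma$, and to $1$ otherwise. This respects the relations.
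We obtain a nontrivial character of $\hW\cong\calW$ whose kernel contains
every $r_\alpha$ not conjugate to $r_\gamma$.

(ii) Since $\hW=GZ$, the subgroup $G$ is normal and $\hW/G$ is abelian. Write
a given $g\in\ker\phi$ as
$\hat r_{\delta_1}\cdots\hat r_{\delta_n}h$ with $h\in G$ and $n$ as small as
possible. Suppose $n>0$. Conjugate generators have the same image in $\hW/G$.
So $r_{\delta_1}$ is conjugate to no $r_{\delta_i}$ with $i>1$ and to no
$r_\beta$ with $\beta\in B$, for otherwise we could delete two factors or
one. Hence
\[
r_{\delta_1}=r_{\delta_2}\cdots r_{\delta_n}\phi(h)
\]
lies in the subgroup generated by the $r_\alpha$ not conjugate to
$r_{\delta_1}$. That subgroup is normal, so it equals $\calW$, contrary to
minimality. Therefore $n=0$, which gives $g\in G$ and $g=1$.
\end{proof}

\section{Extended affine root systems}

After recalling the definitions, we construct a subgroup $G$ for an arbitrary
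EARS. We then verify the two hypotheses on $G$ in
Proposition~\ref{prop:criterion}(ii), which proves the main theorem.

\begin{defn}[{\cite[Definition~II.2.1]{AABGP}}]
Let $\calV$ be a finite dimensional real vector space with a positive
semidefinite symmetric form, and let $\calV^0$ be its radical. For
$R\subseteq\calV$ put $R^\times:=R\setminus\calV^0$, and for
$\alpha\in R^\times$ put $\alpha^\vee:=2\alpha/(\alpha,\alpha)$. Then $R$ is
an \emph{EARS} of \emph{nullity} $\nu:=\dim\calV^0$ if the following hold.
\begin{enumerate}
\item[(a)] $R$ is a discrete spanning subset of $\calV$, and $0\in R=-R$.
\item[(b)] $2\alpha\notin R$ for $\alpha\in R^\times$.
\item[(c)] For $\alpha\in R^\times$ and $\beta\in R$, the set
$\{n\in\Z:\beta+n\alpha\in R\}$ is an interval $\{-d,\dots,u\}$ with
$d-u=(\beta,\alpha^\vee)$.
\item[(d)] $R^\times$ is not a union of two nonempty, mutually orthogonal
sets.
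\item[(e)] $R\cap\calV^0\subseteq R^\times-R^\times$.
\end{enumerate}
\end{defn}

Fix an EARS $R$. We use two facts from \cite[Chapter~II, \S2]{AABGP} (see
also \cite[Section~1.1]{APT}):
\begin{itemize}
\item The image $\overline{R^\times}$ of $R^\times$ in $\calV/\calV^0$ is an
irreducible finite root system, possibly non-reduced.
\item The group $\Z R$ is a lattice, that is, the $\Z$-span of a basis of
$\calV$.
\end{itemize}
Lift a simple system of $\overline{R^\times}$ to roots
$\alpha_1,\dots,\alpha_\ell\in R^\times$ and let $\dot\calV$ be their span.
Then $\calV=\dot\calV\oplus\calV^0$. Extend the form to
$V:=\calV\oplus(\calV^0)^*$ by letting $(\calV^0)^*$ pair naturally with
$\calV^0$ and trivially with $\dot\calV\oplus(\calV^0)^*$. The extended form
is non-degenerate. Up to an isometry fixing $\calV$, it does not depend on
the choice of $\dot\calV$. The \emph{Weyl group} $\calW$ of $R$ is generated
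by the reflections $r_\alpha:v\mapsto v-(v,\alpha^\vee)\alpha$ of $V$, for
$\alpha\in R^\times$. It fixes $\calV^0$ pointwise, and $R^\times$ is a root
set for it by (c). The EARS is called \emph{minimal} if this root set is.

Both $\hW$ and minimality depend only on the set of reflections. We may
therefore replace $R^\times$ by the set of \emph{unit roots}
\[
\Phi:=\big\{\alpha/\sqrt{(\alpha,\alpha)}:\alpha\in R^\times\big\}.
\]
Put $\Phi_0:=\Phi\cap\dot\calV$ and
$G_0:=\langle\hat r_\alpha:\alpha\in\Phi_0\rangle\le\hW$. In a finite root
system every root is a multiple of an image of a simple root under a product
of simple reflections. So each element of $\Phi$ has the form $\alpha+\sigma$
with $\alpha\in\Phi_0$ and $\sigma\in\calV^0$. The set $\Phi_0$ is finite,
and $G_0$ acts on $\dot\calV$ as the finite Weyl group, hence irreducibly.
Since also $r_\gamma\gamma=-\gamma$, we have:
\begin{equation}\label{eq:irr}
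\text{for $\alpha,\gamma\in\Phi_0$ there is $\gamma'\in G_0\gamma$ with
$(\alpha,\gamma')>0$.}
\end{equation}

Let $Z$ be the kernel of the action of $\hW$ on $\calV$. It is central by
(\ref{eq:conj}). For $\alpha+\sigma\in\Phi$ as above, put
$t_{\alpha,\sigma}:=\hat r_{\alpha+\sigma}\hat r_\alpha$. Composing the two
reflections gives
\begin{equation}\label{eq:t}
t_{\alpha,\sigma}v=v+2(v,\alpha)\sigma-2(v,\sigma)(\alpha+\sigma)
\qquad(v\in V).
\end{equation}
The last term vanishes for $v\in\calV$.

\begin{constr}\label{constr:basis}
For $\beta_1,\dots,\beta_\nu\in\Phi$ consider the volume
\[
|\det(\alpha_1,\dots,\alpha_\ell,\beta_1,\dots,\beta_\nu)|,
\]
computed in a basis of $\Z R$. It is an integer divided by one of finitely
many products of root lengths. So it takes only finitely many values in any
bounded interval. It is not always zero, since $R^\times$ spans $\calV$ by
(a) and (e). Choose $\beta_1,\dots,\beta_\nu$ for which it is \emph{positive
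and least}, and write
\[
\beta_k=\gamma_k+\sigma_k\qquad(\gamma_k\in\Phi_0,\ \sigma_k\in\calV^0).
\]
The $\sigma_k$ form a basis of $\calV^0$. Define linear forms $c_k$ on
$\calV$ by $v-\sum_kc_k(v)\sigma_k\in\dot\calV$. Replacing $\beta_k$ by
$\beta\in\Phi$ multiplies the volume by $|c_k(\beta)|$. Therefore
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{$c_k(\Phi)$ meets each bounded interval in a finite set, and}\\
c_k(\Phi)\cap(-1,1)=\{0\}.
\end{gathered}
\end{equation}
For $1\le k\le\nu$ put
\[
G_k:=\langle G_0,\hat r_{\beta_k}\rangle,\qquad
\Phi_k:=G_k\big(\Phi_0\cup\{\beta_k\}\big),\qquad
U_k:=\dot\calV\oplus\R\sigma_k .
\]
Finally, put $U_0:=\dot\calV$ and $G:=\langle G_0,\dots,G_\nu\rangle$.
\end{constr}

By (\ref{eq:conj}), the group $G_k$ is generated by the $\hat r_\beta$ with
$\beta\in\Phi_k$. It preserves $U_k$, and $\Phi_k=-\Phi_k\subseteq U_k$. For
$k\ge1$ let $\pi_k:\calV\to U_k$ be the projection along the $\sigma_j$ with
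$j\ne k$. It commutes with the action of $G_k$.

\begin{lem}\label{lem:proj}
We have $\pi_k(\Phi)\subseteq\Phi_k$ for $1\le k\le\nu$.
\end{lem}

\begin{proof}
Suppose not. By (\ref{eq:gap}) there is a counterexample $\beta\in\Phi$ with
$|c_k(\beta)|$ least. Write $\pi_k\beta=\alpha+c\sigma_k$ with
$\alpha\in\Phi_0$. Then $c\neq0$. By (\ref{eq:gap}) we may assume $c\ge1$,
after changing the sign of $\beta$ if necessary. By (\ref{eq:irr}) there is
$\gamma\in G_0\gamma_k$ with $(\alpha,\gamma)>0$. As
$\gamma+\sigma_k\in\Phi_k$, the root $r_{\gamma+\sigma_k}\beta$ is again a
counterexample. Hence
\[
c\le|c_k(r_{\gamma+\sigma_k}\beta)|=|c-2(\alpha,\gamma)|,
\]
which forces $(\alpha,\gamma)\ge c\ge1$. But $\alpha$ and $\gamma$ are unit
vectors in the Euclidean space $\dot\calV$. So $\alpha=\gamma$ and $c=1$.
Then $\pi_k\beta=\gamma+\sigma_k\in\Phi_k$, a contradiction.
\end{proof}

\begin{prop}\label{prop:GZ}
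We have $\hW=GZ$.
\end{prop}

\begin{proof}
Let $\beta=\alpha+\sigma\in\Phi$ with $\alpha\in\Phi_0$ and
$\sigma\in\calV^0$. By Lemma~\ref{lem:proj}, the elements
$t_{\alpha,c_k(\beta)\sigma_k}$ are defined and lie in $G$. By (\ref{eq:t}),
their product acts on $\calV$ in the same way as
$t_{\alpha,\sigma}=\hat r_\beta\hat r_\alpha$. Hence $\hat r_\beta\in GZ$.
\end{proof}

It remains to show that $\phi$ is injective on $G$. On each $G_k$ this is the
classical finite or affine case.

\begin{lem}\label{lem:affine}
The group $G_k$ acts faithfully on $U_k$ for $0\le k\le\nu$.
\end{lem}

\begin{proof}
Let $A_k$ be the image of $G_k$ in $\mathrm{GL}(U_k)$. View $U_k$ as a space
of affine functions on $\dot\calV$: a vector $v\in\dot\calV$ is the function
$(v,\cdot)$, and for $k\ge1$ the vector $\sigma_k$ is the constant $1$. For
$\beta\in\Phi_k$, the map $r_\beta$ is then composition with the orthogonal
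reflection in the hyperplane $\beta=0$. So $A_k$ is identified with the group
generated by these Euclidean reflections. The family of hyperplanes is
$A_k$-invariant, it is locally finite by (\ref{eq:gap}), and its normals span
$\dot\calV$. Thus the translations in $A_k$ form a discrete subgroup. This
subgroup has finite index, so $A_k$ is discrete.

For a discrete Euclidean group generated by the reflections in an invariant
family of hyperplanes, the reflections in the walls of a chamber are Coxeter
generators, and their conjugates are the reflections in all members of the
family \cite[Ch.~V, \S3, nos.~1--2]{Bou}. By Lemma~\ref{lem:cox}, the group
$A_k$ has the presentation by conjugation with respect to $\Phi_k$. Since
$r_\beta|_{U_k}$ determines $\beta$ up to sign, the assignment
$r_\beta|_{U_k}\mapsto\hat r_\beta$ extends to a homomorphism $A_k\to G_k$.
It is inverse to the map $G_k\to A_k$.
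\end{proof}

For $1\le k\le\nu$ put $t_k:=\hat r_{\beta_k}\hat r_{\gamma_k}$. Let $T_k$ be
the group generated by the $G_0$-conjugates of $t_k$, that is, by the
$t_{\gamma,\sigma_k}$ with $\gamma\in G_0\gamma_k$. Then $G_0$ normalizes
$T_k$, and $G_k=T_kG_0$. By (\ref{eq:t}), each $u\in T_k$ acts on $\calV$ by
\begin{equation}\label{eq:f}
uv=v+f_u(v)\sigma_k,
\end{equation}
where $f_u$ is a linear form vanishing on $\calV^0$, and
$f_{uu'}=f_u+f_{u'}$. We write $[x,y]:=xyx^{-1}y^{-1}$.

\begin{lem}\label{lem:cyclic}
For $1\le j<k\le\nu$, the group $[T_j,T_k]$ is central and cyclic.
\end{lem}

\begin{proof}
By (\ref{eq:f}), the actions of $T_j$ and $T_k$ on $\calV$ commute. So
$[T_j,T_k]$ lies in the central subgroup $Z$. It follows that the commutator
map on $T_j\times T_k$ is a homomorphism in each argument, and that
$[wt_jw^{-1},u]=[t_j,w^{-1}uw]$ for $w\in G_0$ and $u\in T_k$. Hence
$[T_j,T_k]$ is the image of the single homomorphism
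\[
T_k\to Z,\qquad u\mapsto[t_j,u].
\]
If $f_u(\gamma_j)=0$, then $u$ fixes both $\gamma_j$ and $\beta_j$, so it
commutes with $t_j$ by (\ref{eq:conj}). Our homomorphism therefore factors
through the group of the numbers $f_u(\gamma_j)=c_k(u\gamma_j)$. By
(\ref{eq:gap}) this is a discrete subgroup of $\R$, so it is cyclic.
\end{proof}

\begin{prop}\label{prop:inj}
The map $\phi$ is injective on $G$.
\end{prop}

\begin{proof}
For $j<k$ let $z_{jk}$ generate $[T_j,T_k]$, and define
\[
E_{jk}v:=(v,\sigma_j)\sigma_k-(v,\sigma_k)\sigma_j\qquad(v\in V).
\]
The $E_{jk}$ are linearly independent, since the form on $V$ is
non-degenerate. The product of any two of them is zero, and $E_{jk}w=E_{jk}$
for $w\in\calW$.

Let $t_{\alpha,\sigma_j}$ and $t_{\gamma,\sigma_k}$ act on $V$ as $1+X$ and
$1+Y$. By (\ref{eq:t}) we have
$XYv=-4(\alpha,\gamma)(v,\sigma_k)\sigma_j$, and symmetrically for $YX$. Thus
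\[
\phi[t_{\alpha,\sigma_j},t_{\gamma,\sigma_k}]
=1+(XY-YX)(1+X)^{-1}(1+Y)^{-1}=1+4(\alpha,\gamma)E_{jk}.
\]
So $\phi$ maps $[T_j,T_k]$ into $1+\R E_{jk}$, and by (\ref{eq:irr}) the
image is nontrivial. Consequently
\begin{equation}\label{eq:z}
\phi(z_{jk})=1+a_{jk}E_{jk}\qquad\text{with }a_{jk}\ne0 .
\end{equation}

The group $G_0$ normalizes each $T_k$, and distinct $T_j$, $T_k$ commute up
to powers of the central element $z_{jk}$. So every $g\in G$ can be written
as
\[
g=\Big(\prod_{j<k}z_{jk}^{n_{jk}}\Big)u_1\cdots u_\nu\,w
\qquad(n_{jk}\in\Z,\ u_k\in T_k,\ w\in G_0).
\]
Suppose $\phi(g)=1$. Then $w$ acts trivially on $\calV/\calV^0\cong U_0$, so
$w=1$ by Lemma~\ref{lem:affine}. Now $g$ acts on $\calV$ by
$v\mapsto v+\sum_kf_{u_k}(v)\sigma_k$. So each $f_{u_k}$ is zero, and $u_k=1$
by the same lemma. Finally, $g$ acts on $V$ as
$1+\sum_{j<k}n_{jk}a_{jk}E_{jk}$, so each $n_{jk}$ is zero. Hence $g=1$.
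\end{proof}

\begin{thm}[Hofmann]\label{thm:main}
The Weyl group of an EARS $R$ has the presentation by conjugation with
respect to $R^\times$ if and only if $R$ is minimal.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:criterion} with
$B=\Phi_0\cup\{\beta_1,\dots,\beta_\nu\}$. The hypotheses on $G$ are
Propositions~\ref{prop:GZ} and~\ref{prop:inj}.
\end{proof}

\begin{rem}
Whether or not $R$ is minimal, $\ker\phi$ embeds into $\hW/G$, an abelian
group generated by elements of order at most two. So $\ker\phi$ is an
elementary abelian $2$-group that meets $[\hW,\hW]$ trivially. For reduced
types these are results of \cite{AS1,AS2,Ho2}.
\end{rem}

\section{Minimal subsystems and the Coxeter presentation}

The proof of the main theorem is complete. In this section we derive the two
accompanying results of \cite{Ho1}, keeping the notation of Section~3. We
first need to recognize certain subsets of $R$ as EARSs. More general
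statements of this kind are in \cite{Az2,Ho1}.

\begin{lem}\label{lem:sub}
Let $P\subseteq R^\times$ be a $\calW$-invariant set whose reflections
generate $\calW$. Then $R':=P\cup\big((P-P)\cap\calV^0\big)$ is an EARS in
$\calV$, and $R'\subseteq R$.
\end{lem}

\begin{proof}
If $\alpha,\beta\in P$ and $\beta-\alpha\in\calV^0$, then
$(\beta,\alpha^\vee)=2$, so $\beta-\alpha\in R$ by (c). Thus $R'\subseteq R$.
The span of $P$ contains $(w-1)V$ for all $w\in\calW$. Taking $w=r_\alpha$,
we see that it contains $R^\times$. As $P=-P\neq\emptyset$, axioms (a), (b)
and (e) hold for $R'$. Axiom (d) holds because $\calW$ acts irreducibly on
$\calV/\calV^0$.

For (c), we first claim that $\beta-\alpha\in R'$ whenever $\alpha,\beta\in P$
and $(\alpha,\beta)>0$. The positive integers $(\beta,\alpha^\vee)$ and
$(\alpha,\beta^\vee)$ have product at most $4$. If one of them is $1$, then
$\beta-\alpha$ equals $r_\alpha\beta$ or $-r_\beta\alpha$. Otherwise both are
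$2$, and $\beta-\alpha\in\calV^0$. This proves the claim.

Now let $\alpha\in P$, $\beta\in R'$ and $m:=(\beta,\alpha^\vee)$. The finite
set $I:=\{n\in\Z:\beta+n\alpha\in R'\}$ contains $0$. It is symmetric about
$-m/2$, since $r_\alpha$ preserves $R'$. By the claim, $n\in I$ and $n>-m/2$
imply $n-1\in I$. So $I$ is an interval with midpoint $-m/2$, as required.
\end{proof}

\begin{thm}[Hofmann]
Every EARS $R$ contains a minimal EARS $R'$ with the same Weyl group $\calW$.
In particular, $\calW$ has the presentation by conjugation with respect to
$R'$. The types of $R$ and $R'$ agree, except that $BC_\ell$ may become
$B_\ell$ or $C_\ell$ (where $B_1=C_1=A_1$).
\end{thm}

\begin{proof}
Let $\alpha\in\Phi_0$. By (\ref{eq:irr}) and (\ref{eq:t}), some element of
$T_k$ translates $\alpha+\calV^0$ by a nonzero multiple of $\sigma_k$. Hence
a fixed bounded set meets every $\calW$-orbit in $\Phi$. By (\ref{eq:gap})
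there are only finitely many orbits, and so only finitely many conjugacy
classes of root reflections. Choose as few classes as possible that generate
$\calW$. Let $P\subseteq R^\times$ consist of the roots whose reflections lie
in these classes. The EARS $R'$ of Lemma~\ref{lem:sub} is minimal and has
Weyl group $\calW$, so Theorem~\ref{thm:main} applies.

The image $\overline P$ is invariant under the finite Weyl group, and its
reflections generate that group. Finite root systems are minimal by
Lemma~\ref{lem:cox} and Proposition~\ref{prop:criterion}(i). So $\overline P$
contains a multiple of each root of $\overline{R^\times}$. The two sets can
thus differ only in type $BC_\ell$, and only by the orbit of shortest roots
or the orbit of longest roots.
\end{proof}

The last result contains Hofmann's criterion for a Coxeter presentation. The
centre is used in the same way by {\sc Ion} and {\sc Sahi}
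\cite[Appendix~B]{IS} for double affine Weyl groups.

\begin{thm}
If $\nu\le1$, then $\calW$ has a set of Coxeter generators consisting of root
reflections. If $\nu\ge2$, then $\calW$ is not isomorphic to a Coxeter group.
\end{thm}

\begin{proof}
Let $\nu\le1$. Then $\Phi=\Phi_\nu$, trivially for $\nu=0$ and by
Lemma~\ref{lem:proj} for $\nu=1$. So $\hW=G_\nu$, and Lemma~\ref{lem:affine}
identifies $\calW$ with the group $A_\nu$ in its proof. That group has
Coxeter generators of the required kind.

For $\nu\ge2$, the element $\phi(z_{12})$ is central, and it has infinite
order by (\ref{eq:z}). But a central element $z$ of a Coxeter group satisfies
$z^2=1$. Indeed, in the geometric representation, which is faithful
\cite[Ch.~V, \S4]{Bou}, it preserves the bilinear form and the
$(-1)$-eigenline of each Coxeter generator. So it maps each simple root to
itself or to its negative.
\end{proof}

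\end{document}
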